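\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym,amsmath}

\newcommand{\zed}{\mathbb{Z}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\kmin}{\kappa^{(n)}_{min}}
\newcommand{\kmax}{\kappa^{(n)}_{max}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Braids, Legendrian links and the Khovanov-Rozansky Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the sum of the two gradings of the $sl(n)$ Khovanov-Rozansky
cohomology in terms of a link diagram in Morse position. For closed
braids, this sharpens Wu's version of the Morton-Franks-Williams
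inequality to an optimal form. For Legendrian links, it gives an upper
bound for the Thurston-Bennequin number for every $n\geq2$, extending
Ng's bound for $n=2$. The Legendrian bound holds with integer
coefficients and for all exterior colors, and every negative torus link
attains it for a suitable $n$. It also implies that the $gl(n)$ skein
lasagna modules of $\mathbb{CP}^2$ and $S^2\times S^2$ vanish for all
$n\geq2$.
\end{abstract}

\maketitle

\section{Introduction}

For each $n\geq2$, Khovanov and Rozansky \cite{KR1} constructed a
bigraded link cohomology $H_n=\bigoplus H_n^{j,k}$, where $j$ is the
cohomological grading and $k$ is the quantum grading. Let $B$ be a
closed braid with $b$ strands, $c_+$ positive crossings, $c_-$ negative
crossings and writhe $w$. Wu \cite{Wu1} proved that $H_n^{j,k}(B)\neq0$
implies
\begin{equation}\label{wu}
(n-1)(w-b)-2c_-\;\leq\; k\;\leq\;(n-1)(w+b)+2c_+ .
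\end{equation}
The terms $2c_\pm$ are not controlled by the contact geometry of $B$.
They disappear when one divides by $n-1$ and lets $n\to\infty$, and the
limit strengthens the Morton-Franks-Williams inequality \cite{FW,Mo}.
By \cite{Ras}, for knots this limit carries the same information as the
companion inequality of \cite{Wu1} for the triply graded theory of
\cite{KR2}. A colored version of \eqref{wu} appears in \cite{Wu3}.

When $n=2$, there is a bound with no error term. Ng \cite{Ng1} showed
that $j+k\geq tb(\Lambda)$ whenever $H_2^{j,k}(\Lambda)\neq0$, where
$\Lambda$ is a Legendrian link in the standard contact $S^3$ and $tb$ is
the Thurston-Bennequin number. His proof relies on the unoriented skein
sequence of Khovanov homology, and an extension to $n>2$ was considered
unlikely in \cite[Remark 1.5(c)]{Wu2}. In this paper, we prove one
inequality which contains both \eqref{wu} and such an extension.

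Our gradings are those of \cite{Wu1}. Thus a positive diagram has
cohomology only in degrees $j\leq0$, and $H_2^{j,k}(L)\cong Kh^{-j,k}(L)$.
Coefficients lie in an arbitrary field. By the Universal Coefficient
Theorem, all our inequalities then hold over $\zed$ as well. For an
oriented link $L$, set
\[
\kmin(L)=\min\{j+k~|~H_n^{j,k}(L)\neq0\},\qquad
\kmax(L)=\max\{j+k~|~H_n^{j,k}(L)\neq0\}.
\]

\begin{definition}
A \emph{Morse diagram} is an oriented link diagram on which the height
function is Morse and has no critical point at a crossing. A crossing is
\emph{parallel} if its strands both ascend or both descend, and
\emph{antiparallel} otherwise.
\end{definition}

\begin{theorem}\label{main}
Let $D$ be a Morse diagram of $L$ with writhe $w$ and $M$ local maxima.
Let $p_\pm$ and $a_\pm$ be the numbers of parallel and antiparallel
crossings of sign $\pm$. Then, for every $n\geq2$,
\[
(n-1)(w-M-a_+)-p_-\;\leq\;\kmin(L)\;\leq\;\kmax(L)\;\leq\;
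(n-1)(w+M+a_-)+p_+ .
\]
\end{theorem}

\begin{corollary}\label{braids}
For a closed braid $B$ as above,
\begin{align*}
\kmin(B)&\geq (n-1)(w-b)-\max\{c_--2,0\},\\
\kmax(B)&\leq (n-1)(w+b)+\max\{c_+-2,0\}.
\end{align*}
For any diagram of a link $L$ with $O$ Seifert circles, $c_\pm$
crossings of sign $\pm$ and writhe $w$,
\[
(n-1)(w-O)-c_-\leq\kmin(L)\leq\kmax(L)\leq(n-1)(w+O)+c_+ .
\]
\end{corollary}

Since $-c_+\leq j\leq c_-$, this implies \eqref{wu}, with $2c_\pm$
replaced by $2c_\pm-2$ when $c_\pm\geq2$. It also shows that the ends of
the range of $k$ can be reached only at the ends of the range of $j$.
The constants for braids are optimal for every $n$ (Proposition
\ref{braids-sharp}).

For Legendrian links, the error terms in Theorem \ref{main} vanish.
Write $H_n(L;m)$ for the cohomology of $L$ with every component colored
by the $m$-th exterior power \cite{Wu4}, so that $H_n(L;1)=H_n(L)$.
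Write $TB(L)$ for the maximal Thurston-Bennequin number of $L$.

\begin{theorem}\label{tb}
For every oriented link $L$ and every $n\geq2$,
\[
(n-1)\,TB(L)\leq\kmin(L).
\]
More generally, if $0<m<n$ and $H_n^{j,k}(L;m)\neq0$, then
$m(n-m)\,TB(L)\leq j+k$.
\end{theorem}

\begin{corollary}
The arc index of $L$ is at least
$\bigl(\kmax(L)-\kmin(L)\bigr)/(n-1)$ for every $n\geq2$.
\end{corollary}

\begin{proof}
We argue as Ng \cite{Ng2} does for $n=2$. A grid diagram of size $g$
gives Legendrian representatives of $L$ and of its mirror image
$\overline{L}$ whose Thurston-Bennequin numbers add up to $-g$
\cite{Mat}. Apply Theorem \ref{tb} to both, and use
$\kmax(L)=-\kmin(\overline{L})$.
\end{proof}

Theorem \ref{tb} is sharp for every $n$. Let $T(p,-q)$ be the closure of
the $p$-braid $(\sigma_1\cdots\sigma_{p-1})^{-q}$.

\begin{theorem}\label{torus}
If $2\leq p\leq q$, then
\[
\frac{\kappa^{(p)}_{min}(T(p,-q))}{p-1}=TB(T(p,-q))=-pq .
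\]
\end{theorem}

For knots, the value $-pq$ was found by Etnyre and Honda \cite{EH} using
convex surfaces. It is out of reach of any bound that passes through the
self-linking number, such as those in \cite{FW,Mo,Wu1,Wu2}, because the
above braid has self-linking number $-pq+(q-p)$. Ng's bound can miss it
too. By Turner's computation \cite{Tu}, over $\mathbb{Q}$ that bound is
$-(8l+4)$ for $T(3,-(3l+1))$, while the bound from $H_3$ is the true
value $-(9l+3)$. Moreover, the knot $T(p,-q)$ has a Legendrian
representative with $tb=-pq$ and rotation number $q-p$ \cite{EH}. So,
for fixed $n$, no term that grows with the rotation number can be added
in Theorem \ref{tb}. The theorem does not compute $TB$ for all links,
however; see Remark \ref{limits}.

Our last result concerns the $gl(n)$ skein lasagna module
$\mathcal{S}_0^n$ of Morrison, Walker and Wedrich \cite{MWW}, with the
conventions of \cite{MN}.

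\begin{corollary}\label{lasagna}
Let $W$ be obtained from $B^4$ by attaching $2$-handles along a framed
link. If some component $K_1$ has framing at least
$-TB(\overline{K}_1)$, then $\mathcal{S}_0^n(W;\emptyset)=0$ for every
$n\geq2$. In particular,
$\mathcal{S}_0^n(\mathbb{CP}^2;\emptyset)=
\mathcal{S}_0^n(S^2\times S^2;\emptyset)=0$.
\end{corollary}

For $n=2$, this is due to Ren and Willis \cite{ReW}, and the case of
$S^2\times S^2$ is also due to Sullivan and Zhang \cite{SZ}. Our proof is
the argument of \cite{ReW}, with Theorem \ref{tb} in place of Ng's bound.

To prove Theorem \ref{main}, we trade every descending strand for $n-1$
ascending strands. Each extremum then becomes a vertex at which $n$
strands meet, and each crossing of a Legendrian front becomes a family
of positive braid crossings. The oriented skein sequences now suffice to
remove these vertices, one pair at a time. The exchange of a descending
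strand for an ascending one of complementary color comes from skew Howe
duality \cite{Cau,QR}, and the splitting of a colored strand into
uncolored ones comes from \cite{MOY,Wu4}. The induction is modeled on
those of \cite{FW,Mo,Wu1} for braids and of \cite{Ru,Ng1} for fronts.
The new ingredient is the estimate in Proposition \ref{bundled}.

Section \ref{kr} recalls the facts about knotted webs that we need.
Section \ref{bundles} proves Proposition \ref{bundled}. In Section
\ref{morse}, we deduce Theorems \ref{main} and \ref{tb} and Corollary
\ref{braids}. Section \ref{apps} treats sharpness and skein lasagna
modules.

\section{Khovanov-Rozansky Theory}\label{kr}

We use the extension of $H_n$ to knotted webs. It was constructed over
$\mathbb{C}$ in \cite{Wu4}, and by means of foams in \cite{QR,ETW,RW}.
An account over $\zed$ is given in \cite[Section 2]{Wa}. Fix $n\geq2$
and a coefficient field.

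\subsection{Knotted webs}
A \emph{web} is an oriented trivalent plane graph, possibly with circle
components, whose edges are labeled by $1,\dots,n$. At each vertex, an
$(a+c)$-edge splits into an $a$-edge and a $c$-edge, or these two merge
into an $(a+c)$-edge. Edges labeled $0$ are erased. A \emph{diagram} is
defined in the same way, except that edges may cross.

A crossing of an $a$-edge and a $c$-edge has resolutions $W_i$, which
are ladder webs indexed by
\[
\max\{a+c-n,0\}\leq i\leq\min\{a,c\}.
\]
The same webs occur for both signs of the crossing. Put
$d=\min\{a,c\}-i$. In the complex of a positive crossing, $W_i$ lies in
cohomological degree $-d$ with quantum shift $d$. In the complex of a
negative crossing, it lies in degree $d$ with shift $-d$. Other sources
shift these complexes by a bidegree of the form $(e,-e)$, which does not
affect $j+k$. We need the webs $W_i$ in only two cases.
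\begin{itemize}
\item If $a=c=1$, then $W_1$ is the oriented smoothing, and $W_0$ is the
\emph{wide edge}, in which two $1$-edges merge and split again.
\item If $a=n$, then $W_c$ is the only resolution. In it, the incoming
$n$-edge splits into the outgoing $c$-edge and an $(n-c)$-edge. The
latter merges with the incoming $c$-edge to form the outgoing $n$-edge.
\end{itemize}

The cube of resolutions of a closed diagram $D$ is a bigraded complex
$C(D)$, with cohomology $H^{j,k}(D)$. The empty diagram gives the ground
field in bidegree $(0,0)$, and switching all crossings gives the dual
complex. If $D$ is a diagram of a link $L$, with writhe $w$ and all
labels equal to $m$, then
\begin{equation}\label{normalization}
H_n^{j,\,k+m(n-m)w}(L;m)=H^{j,k}(D).
\end{equation}
We define
\[
\mu(D)=\min\{j+k~|~H^{j,k}(D)\neq0\},
\]
with $\mu(D)=\infty$ if the cohomology is zero.

\subsection{Local relations}
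Let $[a]=(t^a-t^{-a})/(t-t^{-1})$, and form $[a]!$ and $\qbin{a+c}{a}$ as
usual. To \emph{multiply} a complex by such a polynomial means to take
the corresponding direct sum of copies with shifted quantum grading.
Multiplying by $[a]!$ lowers $\mu$ by $\binom{a}{2}$, and multiplying by
$[a]$ lowers it by $a-1$. The following standard relations hold up to
homotopy equivalence inside any closed diagram.

\begin{proposition}[\cite{Wu4,QR,ETW,RW}; see {\cite[Sections 2.3 and 2.4]{Wa}}]
\label{relations}\
\begin{enumerate}
\item[(a)] Up to a shift by some $(e,-e)$, the complex $C(D)$ is
invariant under planar isotopy, Reidemeister moves II and III, passing
an edge over or under a vertex, and reassociating two consecutive splits
or two consecutive merges.
\item[(b)] Letting an $(a+c)$-edge split into an $a$-edge and a $c$-edge
which merge again multiplies $C(D)$ by $\qbin{a+c}{a}$.
\item[(c)] Attaching a $c$-loop to an $a$-edge multiplies $C(D)$ by
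$\qbin{n-a}{c}$. Here the $a$-edge merges with a $c$-edge, the result
splits again, and the $c$-edge returns to the first vertex without
crossings. For $a=0$, the loop is a circle.
\item[(d)] Let $0<a<n$. Consider the ladder on parallel edges labeled
$(a,1)$ in which one unit passes to the right and then back, so that the
middle labels are $(a-1,2)$. It has as a direct summand, with no shift,
the web in which the two edges merge into an $(a+1)$-edge and split
again.
\item[(e)] Adding a curl of sign $\pm$ to a $1$-edge shifts $k$ by
$\mp(n-1)$.
\item[(f)] If two $1$-edges leave, or enter, a common vertex, then
inserting a positive crossing between them next to that vertex shifts
$(j,k)$ by $(-1,2)$.
\end{enumerate}
\end{proposition}

We refer to these as relations (a)--(f).

\subsection{Two consequences}

\begin{lemma}\label{skein}
Let $D_+$, $D_-$, $D_0$, $D_1$ be closed diagrams that agree outside a
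disk. Suppose that inside the disk they consist of a positive crossing
of two $1$-edges, a negative crossing, the oriented smoothing and the
wide edge, respectively. Then
\begin{align}
\mu(D_+)&\geq\min\{\mu(D_-),\,\mu(D_0)\},\label{plus}\\
\mu(D_-)&\geq\min\{\mu(D_+),\,\mu(D_0)-1\},\label{minus}\\
\mu(D_1)&\geq\min\{\mu(D_+),\,\mu(D_0)-1\}.\label{wide}
\end{align}
\end{lemma}

\begin{proof}
The complexes $C(D_\pm)$ are mapping cones, so there are exact sequences
\begin{gather*}
H^{j,k}(D_0)\to H^{j,k}(D_+)\to H^{j+1,k-1}(D_1)\to H^{j+1,k}(D_0),\\
H^{j-1,k}(D_0)\to H^{j-1,k+1}(D_1)\to H^{j,k}(D_-)\to H^{j,k}(D_0).
\end{gather*}
They show that $\mu(D_\pm)\geq\min\{\mu(D_0),\mu(D_1)\}$. The first
sequence also gives \eqref{wide}, and the second gives
$\mu(D_1)\geq\min\{\mu(D_-),\mu(D_0)+1\}$. Combining these inequalities
gives \eqref{plus} and \eqref{minus}.
\end{proof}

\begin{lemma}\label{invisible}
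None of the following operations changes $\mu$.
\begin{enumerate}
\item Switching a crossing that involves an $n$-edge.
\item Adding closed curves labeled $n$, with arbitrary crossings.
\item Given an ascending $n$-edge and a descending $c$-edge that run
side by side and cross once or twice, replacing this piece by the
following web. At the bottom, the $n$-edge splits into the outgoing
$c$-edge and an ascending $(n-c)$-edge. At the top, the $(n-c)$-edge
merges with the incoming $c$-edge into an $n$-edge.
\end{enumerate}
\end{lemma}

\begin{proof}
The complex of a crossing between an $n$-edge and a $c$-edge is the
single web $W_c$, whatever the sign. This proves (1), and also (3) when
there is one crossing. Two crossings give two copies of $W_c$ in series.
Between them is a $c$-loop on an $(n-c)$-edge, which contributes the
factor $\qbin{c}{c}=1$ by (c).

For (2), note that the resolution of a crossing of two $n$-edges is the
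oriented smoothing. So we may assume that the new curves are simple and
disjoint. By (1), we may assume that they pass over the rest of the
diagram. Shrink them to small circles using (a). Each circle contributes
$\qbin{n}{n}=1$.
\end{proof}

\section{Bundled Braids}\label{bundles}

In this section, all edges outside the closing arcs ascend. We stack
diagrams from bottom to top, and $\otimes$ places them side by side from
left to right. The symbol $1$ stands for the appropriate number of
vertical $1$-edges. We write $\underline{X}$ for the closure of $X$,
with the closing arcs on the right. A braid word is \emph{positive} if
it contains no $\sigma_i^{-1}$; the empty word is positive.

For $0\leq a\leq n$, the \emph{bundle} $P_a$ is the web in which $a$
edges labeled $1$ merge into a single $a$-edge, which then splits into
$a$ edges labeled $1$. By (a), the order of the merges and of the splits
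does not matter. Thus $P_0$ is empty, $P_1$ is a $1$-edge, and $P_2$ is
the wide edge. Put
\[
f(a)=\sum_{i=1}^a(n-i)=a(n-1)-\binom{a}{2}.
\]

\begin{lemma}\label{absorb}
Suppose that a closed diagram contains $P_a$.
\begin{enumerate}
\item Inserting a positive $a$-braid word of length $l$ immediately
above or below $P_a$ raises $\mu$ by $l$.
\item If the last $a-s$ strands of $P_a$ are closed up by nested
crossingless arcs, then replacing this piece by $P_s$ raises $\mu$ by
$f(a)-f(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (a), any two adjacent $1$-edges at one end of $P_a$ can be made to
share a vertex. So (1) follows from (f). By (a) and (c), closing the
last strand of $P_i$ gives $[n-i+1]$ times $P_{i-1}$, and this factor
lowers $\mu$ by $n-i$. Summing over $s<i\leq a$ gives (2).
\end{proof}

\begin{lemma}\label{unbundle}
Let $D$ be a closed diagram containing $P_s$, and let $D[X]$ be the
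result of replacing this $P_s$ by $X$. Then
\[
\mu(D)\geq\inf_\gamma\mu(D[\gamma])-\binom{s}{2},
\]
where $\gamma$ ranges over the positive $s$-braid words.
\end{lemma}

\begin{proof}
We induct on $s$. There is nothing to prove for $s\leq1$, and the case
$s=2$ follows from \eqref{wide}. For $s\geq3$, consider the web on $s$
strands
\[
Q=(P_{s-1}\otimes1)(1\otimes P_2)(P_{s-1}\otimes1).
\]
In $Q$, there are $s-2$ parallel $1$-edges that run from the lower
$(s-1)$-edge to the upper one. By (a) and (b), they can be replaced by
one $(s-2)$-edge, with the factor $[s-2]!$. The middle of the resulting
web is the ladder in (d) with $a=s-1$. Hence $[s-2]!\,C(D)$ is a direct
summand of $C(D[Q])$, and
\[
\mu(D)-\binom{s-2}{2}\geq\mu(D[Q]).
\]
Applying the induction hypothesis to the three bundles of $Q$ in turn,
we get
\[
\mu(D[Q])\geq\inf_\gamma\mu(D[\gamma])-2\binom{s-1}{2}-1 .
\]
The lemma follows, since
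$2\binom{s-1}{2}+1-\binom{s-2}{2}=\binom{s}{2}$.
\end{proof}

\begin{proposition}\label{bundled}
Let $P=P_{a_1}\otimes\cdots\otimes P_{a_r}$, where $1\leq a_i\leq n$.
Let $\beta$ be a braid word on $b=a_1+\cdots+a_r$ strands with $c$
negative letters. Then
\[
\mu(\underline{P\beta})\geq-\sum_{i=1}^r f(a_i)-c .
\]
\end{proposition}

\begin{proof}
We induct on $r$. If $r=0$, the diagram is empty and $\mu=0$. Let
$r\geq1$.

\smallskip
\noindent\textbf{Step 1.} By \eqref{minus} and induction on $c$, it
suffices to treat positive words. Suppose that a positive word $\beta$
is not a reduced expression of its permutation. Then the braid relations
transform it into a word $\beta'\sigma_i^2\beta''$ of the same length.
Apply \eqref{plus} to one of these two letters $\sigma_i$, and then a
Reidemeister move II. This gives
\[
\mu(\underline{P\beta})\geq
\min\{\mu(\underline{P\beta'\beta''}),\,
\mu(\underline{P\beta'\sigma_i\beta''})\}.
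\]
By induction on the length, we may therefore assume that $\beta$ is a
reduced expression.

\smallskip
\noindent\textbf{Step 2.} Write $a=a_r$, $b'=b-a$ and
$P=P'\otimes P_a$. For $0\leq s\leq\min\{a,b'\}$, let $\rho_s$ be the
positive braid with $s^2$ crossings that passes the block of strands
$b'-s+1,\dots,b'$ across the block $b'+1,\dots,b'+s$. The permutations of
the $\rho_s$ are the shortest representatives of the double cosets of
$S_{b'}\times S_a$ in $S_b$. Every element of a double coset can be
written as a product of the shortest representative with elements of the
subgroup on either side, in such a way that the lengths add
\cite[Section 2.1]{GP}. So, up to braid relations,
\[
\beta=(x\otimes x'')\,\rho_s\,(y\otimes y'')
\]
for some $s$, where $x,y$ are positive $b'$-braids and $x'',y''$ are
positive $a$-braids.

In the closure, $x''$ and $y''$ are adjacent to $P_a$. By Lemma
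\ref{absorb}(1), deleting them does not raise $\mu$. After that, the
last $a-s$ strands have no crossings. Lemma \ref{absorb}(2) gives
\begin{equation}\label{step2}
\mu(\underline{P\beta})\geq\mu(E)-f(a)+f(s),
\end{equation}
where $E$ is the closure of
$(P'\otimes P_s)(x\otimes1)\rho_s(y\otimes1)$, on $b'+s$ strands.

\smallskip
\noindent\textbf{Step 3.} Use (a) to slide $P_s$ up through $\rho_s$. It
arrives on the strands $b'-s+1,\dots,b'$. The closing arcs of the last
$s$ strands, together with $\rho_s$, now form the $s$-fold parallel of a
positive curl, which lies just below $P_s$. This tangle has writhe
$s^2$. It is isotopic to the positive full twist on $s$ strands, which
has writhe $s(s-1)$. So, by (a) and (e), replacing it by the full twist
raises $\mu$ by $s(n-1)$. By Lemma \ref{absorb}(1), deleting the full
twist then lowers $\mu$ by $s(s-1)$. Hence
\[
\mu(E)=\mu\bigl(\underline{P'x\,(1\otimes P_s)\,y}\bigr)-s(n-1)+s(s-1),
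\]
where the diagram on the right has $b'$ strands.

If $\gamma$ is a positive $s$-braid, then $x(1\otimes\gamma)y$ is
positive. Thus Lemma \ref{unbundle} and the induction hypothesis for
$P'$ give
\[
\mu(E)\geq-\sum_{i<r}f(a_i)-\binom{s}{2}-s(n-1)+s(s-1)
=-\sum_{i<r}f(a_i)-f(s).
\]
Substituting this into \eqref{step2} completes the induction.
\end{proof}

\section{Morse Diagrams}\label{morse}

Let $D$ be a Morse diagram whose components are labeled by integers in
$\{1,\dots,n-1\}$. The \emph{ascending label} of a strand labeled $m$ is
$m$ if the strand ascends, and $n-m$ if it descends. Call a crossing
\emph{bad} if it is negative and parallel, or positive and antiparallel.
The \emph{weight} of a crossing is the product of the ascending labels
of its two strands.

\begin{proposition}\label{colored}
Let $m_1,\dots,m_M$ be the labels at the local maxima of $D$, and let
$c$ be the sum of the weights of the bad crossings. Then
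\[
\mu(D)\geq-\sum_{i=1}^M m_i(n-m_i)-c .
\]
\end{proposition}

\begin{proof}
Enclose $D$ in a rectangle. The critical points cut $D$ into $M$
ascending arcs and $M$ descending arcs.

\smallskip
\noindent\textbf{Step 1.} For each descending arc $\alpha$, draw an
ascending curve $\alpha^*$ labeled $n$, as follows. It rises from the
bottom of the rectangle to just below the lower end of $\alpha$, follows
$\alpha$ closely to just above its upper end, and rises to the top of
the rectangle. We call its first and last portions its \emph{legs}. At
each end of $\alpha$, let $\alpha^*$ run on the outer side of the turn,
that is, on the side of $\alpha$ away from the adjoining ascending arc.
To arrange this, let $\alpha^*$ cross $\alpha$ once or twice, in a short
segment near the lower end of $\alpha$ that contains no other crossings.
Join the upper ends of the curves $\alpha^*$ to their lower ends by
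closing arcs, as for a braid.

By Lemma \ref{invisible}(2), this does not change $\mu$, however the new
crossings are chosen. We choose them as follows. While $\alpha^*$
follows $\alpha$, it passes over or under every other strand just as
$\alpha$ does. A leg crosses ascending arcs and all curves $\alpha^*$
positively. These two rules also determine the crossings of legs with
descending arcs.

\smallskip
\noindent\textbf{Step 2.} Let $m$ be the label of $\alpha$. Replace the
segment where $\alpha^*$ crosses $\alpha$ by the web in Lemma
\ref{invisible}(3). Using (a), slide the upper vertex of this web along
$\alpha$ to the upper end of $\alpha$. This is possible because every
strand on the way passes over both $\alpha$ and $\alpha^*$, or under
both. The pair $\alpha,\alpha^*$ has now become one ascending edge
labeled $n-m$.

Do this for every $\alpha$. Since $\alpha^*$ was on the outer side at
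both ends, a small planar isotopy makes all edges in the rectangle
ascend. At each former minimum, an $n$-edge from below splits into an
$m$-edge and an $(n-m)$-edge. At each former maximum, two such edges
merge into an $n$-edge.

Each crossing of $D$ has become a crossing between edges carrying the
ascending labels. Its sign has changed exactly when one of its two
strands has been reversed, that is, when it was antiparallel. All
crossings involving legs are positive. Therefore the negative crossings
of the new diagram are precisely the bad crossings of $D$. The value of
$\mu$ is still $\mu(D)$.

\smallskip
\noindent\textbf{Step 3.} There are $2M$ edges with labels less than
$n$, and these labels are $m_i$ and $n-m_i$ for $1\leq i\leq M$. Let
each such edge, with label $l$ say, split into $l$ edges labeled $1$
which merge again. By (a) and (b), this multiplies the complex by
$[l]!$. Slide the new splits to the lower end of the edge and the new
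merges to its upper end. Then slide all splits down the legs to the
bottom of the rectangle, and all merges up the legs to the top.

In this process, a crossing between edges labeled $l$ and $l'$ becomes
$ll'$ crossings of $1$-edges, all with the original sign. The result is
$\underline{P\beta}$, where $P=P_n^{\otimes M}$ and $\beta$ is a braid
word on $Mn$ strands with $c$ negative letters. Since
$f(n)=\binom{n}{2}$, Proposition \ref{bundled} gives
\[
\mu(D)-\sum_{i=1}^M\left(\binom{m_i}{2}+\binom{n-m_i}{2}\right)
=\mu(\underline{P\beta})\geq-M\binom{n}{2}-c .
\]
Finally, $\binom{n}{2}-\binom{m}{2}-\binom{n-m}{2}=m(n-m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Label every component by $1$. We claim that
\[
\mu(D)\geq-(n-1)(M+a_+)-p_- .
\]
If $p_-=0$, then the bad crossings are the $a_+$ positive antiparallel
ones. Each has weight $n-1$, so the claim follows from Proposition
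\ref{colored}. If $p_->0$, then switching or smoothing a negative
parallel crossing gives a Morse diagram with the same $M$ and $a_+$, and
with $p_-$ smaller by one. So the claim follows by induction from
\eqref{minus}.

By \eqref{normalization}, $\kmin(L)=\mu(D)+(n-1)w$, which proves the
lower bound. Switching all crossings negates $w$, exchanges $p_+$ with
$p_-$ and $a_+$ with $a_-$, and dualizes the cohomology. This gives the
upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tb}]
Take the front of a Legendrian representative $\Lambda$ of $L$. A
crossing of a front is positive exactly when its strands both point left
or both point right. Rotate the front through a right angle and round
off its cusps. The result is a Morse diagram $D$ with no bad crossings,
and $tb(\Lambda)=w-M$. Label all components by $m$. Proposition
\ref{colored} gives $\mu(D)\geq-m(n-m)M$. By \eqref{normalization},
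$H_n^{j,k}(L;m)\neq0$ implies $j+k\geq m(n-m)(w-M)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{braids}]
By duality, it suffices to prove the lower bounds. Draw $B$ with $b$
nested minima and $b$ nested maxima, so that all crossings are parallel.
Suppose that $c_-\geq2$. After a cyclic permutation, the braid word is
$\sigma_i^{-1}\beta'\sigma_l^{-1}\beta''$ with $\beta''$ positive. Move
$\beta''$ onto the descending strands, where its crossings are still
parallel.

The lowest crossing $\sigma_i^{-1}$ is now between two adjacent nested
arcs, each containing one minimum. Redraw these two arcs side by side.
This is a planar isotopy which keeps one minimum on each arc and makes
the crossing antiparallel. The same can be done with $\sigma_l^{-1}$ at
the top. We obtain a Morse diagram with $M=b$, $a_+=0$ and $p_-=c_--2$.
If $c_-=1$, the same move gives $p_-=0$. In all cases, Theorem
\ref{main} gives the bound for braids.

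For a general diagram $D$, we must show that
$\mu(D)\geq-(n-1)O-c_-$. Switching or smoothing a crossing does not
change $O$. So \eqref{minus} reduces this to positive diagrams. By
Tanaka \cite{Ta}, the link of a positive diagram has a Legendrian
representative with $tb=w-O$. Now apply Theorem \ref{tb}.
\end{proof}

\section{Sharpness and Skein Lasagna Modules}\label{apps}

For a $p$-braid $\beta$, the graded Euler characteristic of
$C(\underline{\beta})$ is given by the trace formula \cite{Jo,MOY}
\begin{equation}\label{trace}
\sum_{j,k}(-1)^jt^k\dim H^{j,k}(\underline{\beta})
=\sum_\lambda d_\lambda(t)\operatorname{tr}(\beta\,|\,S_\lambda).
\end{equation}
Here $\lambda$ runs over the partitions of $p$ with at most $n$ rows.
The quantum dimension $d_\lambda(t)$ has lowest term
$t^{-\ell(\lambda)}$, where
\[
\ell(\lambda)=\sum_i\lambda_i(n+1-2i)\geq0 .
\]
The $S_\lambda$ are the irreducible modules of the Hecke algebra. In our
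normalization, each $\sigma_i$ acts by $1$ on $S_{(p)}$ and by $-t^2$ on
$S_{(1^p)}$. The full twist acts on $S_\lambda$ by $t^{e(\lambda)}$,
where
\[
e(\lambda)=p(p-1)-2\sum_{(i,l)\in\lambda}(l-i).
\]

\begin{proposition}\label{braids-sharp}
Let $n\geq2$, $b\geq4$, $c_+\geq0$ and $c_-\geq2$. The closure $B$ of the
$b$-braid $\sigma_1^{-c_-}\sigma_3^{c_+}$ has nonzero cohomology at
\[
j=c_-,\qquad k=(n-1)(w-b)-2c_-+2 .
\]
So it attains the lower bound for braids in Corollary \ref{braids}, and
its mirror image attains the upper bound.
\end{proposition}

\begin{proof}
For the $2$-braid $\sigma_1^c$, the sum \eqref{trace} is
$d_{(2)}(t)+(-t^2)^cd_{(1,1)}(t)$. Its lowest exponent is $-2(n-1)$ if
$c\geq0$, and $-2(n-1)+2c+2$ if $c\leq-2$. Euler characteristics
multiply under split union. So $H_n^{j,k}(B)\neq0$ for the stated $k$
and some $j\leq c_-$. Corollary \ref{braids} forces $j=c_-$.
\end{proof}

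\begin{proof}[Proof of Theorem \ref{torus}]
Let $n=p$, $\theta=\sigma_1\cdots\sigma_{p-1}$ and $c=(p-1)q$. Since
$\theta^p$ is the full twist, the eigenvalues of $\theta$ on $S_\lambda$
are roots of unity times $t^{e(\lambda)/p}$. Hence
$\operatorname{tr}(\theta^{-q}\,|\,S_\lambda)$ is a constant times
$t^{-qe(\lambda)/p}$. Summing $l-i$ along each row of $\lambda$, we find
\[
2p(p-1)-e(\lambda)=\sum_i\lambda_i^2-p+\ell(\lambda).
\]
So the summand of \eqref{trace} indexed by $\lambda$ is either zero or
has lowest exponent
\[
-2c+\frac{q}{p}\Bigl(\sum_i\lambda_i^2-p\Bigr)
+\Bigl(\frac{q}{p}-1\Bigr)\ell(\lambda).
\]
For $\lambda=(1^p)$, the summand is $\pm t^{-2c}$. For every other
$\lambda$, the exponent is larger than $-2c$, because
$\sum\lambda_i^2>p$ and $q\geq p$. Thus
$H^{j,-2c}(\underline{\theta^{-q}})\neq0$ for some $j\leq c$, and
$\mu(\underline{\theta^{-q}})\leq-c$. The writhe is $-c$, so
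\[
(p-1)\,TB(T(p,-q))\leq\kappa^{(p)}_{min}(T(p,-q))\leq-pc=-(p-1)pq .
\]

It remains to recall the usual front with $tb=-pq$. The braid
$\theta^{-q}$ is conjugate to
$\Delta^{-1}\theta^{-(q-p)}\Delta^{-1}$, where $\Delta$ is the half
twist. Drawing the $p$ minima side by side instead of nested makes the
crossings of the first half twist antiparallel. Do the same with the
maxima and the second half twist. Draw each remaining $\theta^{-1}$ as a
zigzag whose descending part crosses the other $p-1$ strands. The
resulting diagram has $q$ maxima and $c$ crossings, all negative and
antiparallel. It is therefore a rotated front, with $tb=-c-q=-pq$.
\end{proof}

\begin{remark}\label{limits}
There are links for which no $n$ gives $\kmin=(n-1)TB$ over
$\mathbb{Q}$. Both $\kmin$ and $TB$ are additive under split union. For
$n\geq3$, Corollary \ref{braids} gives
$\kmin(T(2,-4))\geq-7(n-1)$, while $TB(T(2,-4))=-8$. By \cite{Tu},
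$\kappa^{(2)}_{min}(T(3,-7))=-20$, while $TB(T(3,-7))=-21$. So the split
union of these two links is an example. We do not know whether applying
Theorem \ref{tb} to all cables of a knot determines its maximal
Thurston-Bennequin number.
\end{remark}

For Corollary \ref{lasagna}, we use the $2$-handle formula of Manolescu
and Neithalath \cite[Theorem 1.1 and Section 3.1]{MN}. Let $W$ be
obtained by attaching $2$-handles along $K=K_1\cup\cdots\cup K_h$, and
fix a class $\alpha\in H_2(W;\zed)=\zed^h$. For $r\in\zed_{\geq0}^h$,
let $K(r)$ be the framed cable with $2r_i+|\alpha_i|$ parallel copies of
$K_i$, oriented so that their algebraic number is $\alpha_i$. Let $V(r)$
be the integral cohomology $H_n(K(r))$, with quantum grading shifted by
\[
(1-n)\sum_i(2r_i+|\alpha_i|)
\]
and by a fixed multiple of the total framing of $K(r)$. This total
framing is $\alpha\cdot\alpha$, which does not depend on $r$. The
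formula states that the summand of $\mathcal{S}_0^n(W;\emptyset)$ in the
class $\alpha$ is a quotient of $\bigoplus_rV(r)$. In this quotient,
every homogeneous element of $V(r)$ is identified with an element of the
same bidegree in $V(r_1+1,r_2,\dots,r_h)$.

\begin{proof}[Proof of Corollary \ref{lasagna}]
Fix $\alpha$ and $r_2,\dots,r_h$, and let $r_1$ vary. Let $g$ be the
framing of $K_1$. Since $-g\leq TB(\overline{K}_1)$, we can stabilize to
get a Legendrian representative $\Lambda$ of $\overline{K}_1$ with
$tb(\Lambda)=-g$. In the complement of $\Lambda$, choose a Legendrian
representative $\Lambda'$ of the mirror image of the cables of the other
components.

The mirror image of $K(r)$ is represented by $\Lambda'$ together with
$2r_1+|\alpha_1|$ small Reeb push-offs of $\Lambda$, suitably oriented.
This Legendrian link has Thurston-Bennequin number
\[
\alpha_1^2\,tb(\Lambda)+2\alpha_1\,lk(\Lambda,\Lambda')+tb(\Lambda'),
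\]
which is independent of $r_1$. By Theorem \ref{tb} and duality,
$\kmax(K(r))$ is bounded above independently of $r_1$ and of the
coefficient field. Hence there is a constant $A$ such that $V(r)$ is
supported in
\[
j+k\leq A-2(n-1)r_1 .
\]
For any given bidegree, $V(r)$ therefore vanishes in that bidegree once
$r_1$ is large. So every homogeneous element of $V(r)$ is identified
with zero, and $\mathcal{S}_0^n(W;\emptyset)=0$.

The unknot has $TB=-1$. The complement of a ball in $\mathbb{CP}^2$ is
given by the unknot with framing $1$. The complement of a ball in
$S^2\times S^2$ is given by the Hopf link with framings $2$ and $0$.
Attaching a $4$-handle does not change $\mathcal{S}_0^n$
\cite[Proposition 1.6]{MN}, which proves the last statement.
\end{proof}

\end{document}
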